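\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\cI}{\mathcal I}
\DeclareMathOperator{\sech}{sech}

\title{Exactly Two Infinite Blue Clusters in the CMR Representation of Three-Dimensional Anisotropic Spin Glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Chayes--Machta--Redner (CMR) representation attaches a graph of blue bonds to two replicas of an Edwards--Anderson spin glass. Pei proved that periodic limits have at most two infinite blue clusters, and later that two occur in high dimension, reaching $d=7$ with computer assistance. We show that the bound is attained in every dimension $d\ge3$, by nearest-neighbor spin glasses whose independent couplings are stronger along one axis. For Gaussian couplings with a large anisotropy ratio $\lambda$, there is no infinite blue cluster when $\beta\le c\lambda^{-1/2}$, and there are exactly two when $C\lambda^{-1/2}\le\beta\le c\lambda^{-1/3}$. The two clusters have opposite overlaps and equal densities, and spin correlations decay exponentially. We also extend the upper bound from periodic limits with i.i.d.\ disorder to all translation-invariant Gibbs laws with frustrated couplings. Existence for isotropic symmetric disorder in dimensions three to six remains open.
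\end{abstract}

\section{Introduction and main result}

\subsection{Motivation}

Order in a spin glass is measured by comparing two equilibrium samples, or replicas, drawn with the same couplings. The CMR representation~\cite{CMR} records this comparison in a random graph. Its blue bonds occupy edges that both replicas satisfy, so the overlap of the replicas is constant on each blue cluster. In the picture of Machta, Newman and Stein~\cite{MNS}, cooling first produces two infinite blue clusters of opposite overlap and equal density. The spin-glass transition comes later, when the densities separate. Their evidence on the lattice is numerical and concerns three dimensions.

The closest rigorous results are due to Pei. For i.i.d.\ couplings and limits of periodic measures, \cite[Theorem~1.9(b)]{Pei1} gives at most one infinite blue cluster of each overlap sign. For symmetric i.i.d.\ couplings of finite mean magnitude, \cite{Pei2} shows that both signs percolate in all sufficiently high dimensions. A computer-assisted argument there treats $\pm1$ couplings at listed temperatures in dimensions $7$ to $12$, with equal densities and finite spin-glass susceptibility. That work makes no existence claim in dimension $6$ or below.

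We improve the bound of~\cite{Pei1} in two ways. First, we turn it into an exact count for a family of nearest-neighbor spin glasses in every dimension $d\ge3$, including the Gaussian and $\pm J$ models with strong uniaxial anisotropy. This establishes the first stage of the Machta--Newman--Stein picture for these models on the cubic lattice. Second, we prove the bound for every translation-invariant Gibbs law with frustrated couplings, independent or not. General Gibbs laws are explicitly left aside in~\cite{Pei1}, whose proof resamples the disorder.

\subsection{The CMR coupling}

Let $E$ be the nearest-neighbor edge set of $\Z^d$, and fix $\beta>0$. For couplings $J=(J_e)_{e\in E}$, spins $\sigma,\tau\in\{\pm1\}^{\Z^d}$ and $e=\{x,y\}$, write
\[
 K_e=\beta J_e,\quad r_e=e^{-2|K_e|},\quad t_e=|\tanh K_e|,\quad \sigma_e=\sigma_x\sigma_y,\quad q_x=\sigma_x\tau_x .
\]
The replica $\sigma$ \emph{satisfies} $e$ if $J_e\sigma_e>0$, and $q_x$ is the \emph{overlap} at $x$.

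\begin{definition}[CMR bonds]\label{def:bonds}
Given $(J,\sigma,\tau)$, the bond variables $\eta_e$ are independent. An edge satisfied by both replicas is \emph{blue} with probability $1-r_e^2$. An edge satisfied by exactly one is \emph{red} with probability $1-r_e$. All remaining edges are \emph{closed}. Blue and red edges together are called \emph{grey}.
\end{definition}

The overlap is preserved across blue edges and reversed across red ones.

\begin{definition}[Stationary CMR law]\label{def:stationary}
A translation-invariant law of $(J,\sigma,\tau,\eta)$ is a \emph{stationary CMR law} if all $J_e$ are nonzero almost surely, $\eta$ follows Definition~\ref{def:bonds}, and the following holds for every finite $\Lambda$. Given $J$ and the spins outside $\Lambda$, the spins inside have law proportional to
\[
 \exp\sum_{e\cap\Lambda\ne\emptyset}K_e(\sigma_e+\tau_e).
\]
The law is \emph{frustrated} if almost surely some plaquette has a negative product of couplings.
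\end{definition}

\subsection{Uniaxial disorder}

Write vertices as $(u,z)\in\Z^{d-1}\times\Z$. We call $\{u\}\times\Z$ the \emph{chain} $u$, and $z$ the \emph{height}. Edges within a chain are \emph{axial}, and all others are \emph{transverse}.

\begin{definition}[Disorder conditions]\label{def:disorder}
The couplings are independent, with the following laws.
\begin{enumerate}
\item[(A1)] Axial couplings are copies of a variable $J_\parallel$ that has no atom at zero.
\item[(A2)] Transverse couplings are copies of a symmetric variable $J_\perp$ that has no atom at zero and satisfies $\E e^{\theta|J_\perp|}<\infty$ for some $\theta>0$.
\end{enumerate}
\end{definition}

On the torus of side $L$, let $\mu_J(\sigma)\propto\exp\sum_eK_e\sigma_e$. Let $\bP_L$ be the law obtained by sampling $J$, then $\sigma$ and $\tau$ independently from $\mu_J$, and then $\eta$. As in~\cite{Pei1}, a subsequential local weak limit of $\bP_L$ is called \emph{admissible}. It is a stationary CMR law, because the spin kernels and bond probabilities are bounded continuous local functions. It is frustrated by independence and (A2).

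The axial law enters our results only through
\begin{equation}\label{eq:a}
 a=\tfrac12\,\E\sech^2(\beta J_\parallel)\in(0,\tfrac12).
\end{equation}
This is the probability that the overlap changes sign across an edge of an isolated chain.

\subsection{Main result}

\begin{theorem}\label{thm:main}
Let $d\ge3$. There is $c>0$, depending only on $d$ and the law of $J_\perp$, such that the following hold for every axial law, every $\beta>0$ and every admissible measure $\bP$.
\begin{enumerate}
\item[(a)] \textbf{No percolation.} If $\beta\le ca$, then almost surely all blue clusters are finite.
\item[(b)] \textbf{Exactly two clusters.} If $a/c\le\beta\le c\sqrt a$, then almost surely there are exactly two infinite blue clusters. They have opposite overlaps and the same positive density.
\item[(c)] \textbf{No spin-glass order.} If $\beta\le c\sqrt a$, there is $C<\infty$ such that, on every torus and for all $x,y$,
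\[
 \E\bigl[\mu_J(\sigma_x\sigma_y)^2\bigr]\le Ce^{-\operatorname{dist}(x,y)/C}.
\]
\end{enumerate}
\end{theorem}

\begin{corollary}[Gaussian and $\pm J$ couplings]\label{cor:examples}
Let $d\ge3$.
\begin{enumerate}
\item[(i)] Let $J_\perp\sim\mathcal N(0,1)$ and $J_\parallel\sim\mathcal N(0,\lambda^2)$, with $\lambda\ge1$. For some $c_d,C_d>0$, conclusion (a) holds when $\beta\le c_d\lambda^{-1/2}$. Conclusions (b) and (c) hold when
\[
 C_d\lambda^{-1/2}\le\beta\le c_d\lambda^{-1/3}.
\]
\item[(ii)] Let $J_\perp=\pm1$ and $J_\parallel=\pm\lambda$ with fair signs, and write $\beta=\gamma\lambda^{-1}\log\lambda$. For every $\varepsilon>0$ and all sufficiently large $\lambda$, conclusion (a) holds when $\gamma\le\frac12-\varepsilon$. Conclusions (b) and (c) hold when $\frac12\le\gamma\le1-\varepsilon$.
\end{enumerate}
\end{corollary}

The upper bound in (b) comes from the next theorem, which does not use Definition~\ref{def:disorder}.

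\begin{theorem}[Blue-cluster bound]\label{thm:bound}
Let $d\ge2$ and $\beta>0$. Under every frustrated stationary CMR law, almost surely there is at most one infinite blue cluster of each overlap sign and at most one infinite grey cluster. In particular, if two infinite blue clusters exist, they are joined by a grey path, and each such path has an odd number of red edges.
\end{theorem}

I.i.d.\ couplings that take both signs are frustrated almost surely. Hence Theorem~\ref{thm:bound} contains \cite[Theorem~1.9(b)]{Pei1}.

\paragraph{Proof strategy.}
The overlap on an isolated chain stays constant over lengths of order $1/a$. Over such a length, two adjacent chains with equal overlap share about $\beta/a$ blue bonds. Their influence on each other's spins is only of order $\beta^2/a$, because averaging a symmetric coupling cancels the linear term. In the range $a\ll\beta\ll\sqrt a$, the chains are therefore almost independent, yet touching runs of equal overlap are almost always connected. Section~\ref{sec:local} gives conditional versions of these statements.

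Section~\ref{sec:exist} explores a two-dimensional array of chains. Each chain is visited once, at heights inherited from a neighbor. The successful chains dominate site percolation on $\Z^2$ with parameter $0.7$. Section~\ref{sec:high} proves (a), (c) and the equality of densities. Section~\ref{sec:bk} proves Theorem~\ref{thm:bound} by routing paths around a frustrated plaquette, with the couplings held fixed.

Several ingredients have precedents. The quadratic cost of restoring a symmetric coupling is used in~\cite{Pei2}, together with a thinned exploration that tests each target once, after~\cite{GS}. Bond bounds obtained by averaging one coupling appear in~\cite{GKN,DSG,MNS}. Explorations projected onto $\Z^2$ are used for Bernoulli percolation in~\cite{GPS}. What is specific to the present argument is that the objects explored are long intervals of chains, whose lengths stay hidden until they are needed.

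\section{Local averaging of transverse couplings}\label{sec:local}

In this section we work under $\bP_L$. Put $\kappa=\log\E e^{4\beta J_\perp}$. By (A2), $\kappa\le C\beta^2$ for small $\beta$, with $C$ depending only on the law of $J_\perp$. Since $1-t\ge(1-t^2)/2$, every axial edge satisfies
\begin{equation}\label{eq:tmean}
 \E t_e\le1-a .
\end{equation}

\subsection{Removing a set of couplings}

Let $S$ be a set of transverse edges, and fix the couplings outside $S$. Let $\mu^0$ be the Gibbs measure with $J_S=0$. Write
\[
 m_e=\mu^0(\sigma_e),\qquad R(\sigma)=\mu_J(\sigma)/\mu^0(\sigma),
\]
and let $\E_S$ denote integration over $J_S$ under its product law.

\begin{lemma}\label{lem:remove}
For all $\sigma,\tau$,
\begin{gather}
 R(\sigma)\le\exp\sum_{e\in S}K_e(\sigma_e-m_e),\qquad \E_SR(\sigma)\ge e^{-\kappa|S|},\label{eq:one}\\
 e^{-2\kappa|S|}\le\E_S[R(\sigma)R(\tau)]\le e^{\kappa|S|}.\label{eq:two}
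\end{gather}
\end{lemma}

\begin{proof}
We have $R=w/\mu^0(w)$, where $w(\sigma)=\exp\sum_{e\in S}K_e\sigma_e$. Jensen's inequality gives $\mu^0(w)\ge\exp\sum_{e\in S}K_em_e$, which is the first bound. By symmetry, $\E e^{bK_e}\le e^\kappa$ whenever $|b|\le4$. The upper bound in~\eqref{eq:two} follows.

Since $\E K_e=0$, we also have
\[
 \E_S\log R(\sigma)=-\E_S\log\mu^0(w)\ge-\log\E_S\mu^0(w)\ge-\kappa|S|.
\]
Both lower bounds now follow from Jensen's inequality.
\end{proof}

\subsection{Conditional law of a window}

Let $W$ be an interval of a chain $v$. Its \emph{buffers} are the $N$ axial edges just below $W$ and the $N$ just above it. We take the torus large enough that they do not wrap around. Let $T_-$ and $T_+$ be the products of $t_e$ over the two buffers. Let $S$ consist of the transverse edges at vertices strictly between the outer endpoints of the buffers, and put
\begin{equation}\label{eq:chi}
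 \chi=e^{-3\kappa|S|}(1-T_-)^4(1-T_+)^2 .
\end{equation}
The \emph{free chain} on $W$ is the two-replica CMR law on the path $W$, with the given couplings and no boundary condition.

\begin{proposition}\label{prop:window}
Condition on all axial couplings, and on all spins and axial bonds off the chain $v$. Every configuration of the spins and axial bonds in $W$ then has probability at least $\chi$ times its free-chain probability.
\end{proposition}

\begin{proof}
Condition further on $J_{S^c}$, and on all spins except those strictly between the outer endpoints of the buffers. The axial bonds off $v$ give no additional information. After integration over $J_S$, the remaining spins have law proportional to
\[
 \mu^0(\sigma)\mu^0(\tau)\,\E_S[R(\sigma)R(\tau)].
\]
By~\eqref{eq:two}, this law is at least $e^{-3\kappa|S|}$ times their conditional law under $\mu^0\otimes\mu^0$.

Under the latter law, each replica is a one-dimensional Ising chain with fixed end spins. Let $x,y$ be the endpoints of $W$. Summing out the buffers multiplies the free-chain weight by
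\[
 (1+b_-\sigma_x)(1+b_+\sigma_y),\qquad |b_\pm|=T_\pm .
\]
The free-chain mean of this factor is at most $1+T_-T_+\le(1-T_-)^{-1}$. Each replica therefore has density at least $(1-T_-)^2(1-T_+)$ relative to its free chain. Finally, the bonds in $W$ follow the same kernel in both models.
\end{proof}

Call a blue axial edge \emph{intact} with probability $t_e$, using independent randomness. Every axial edge that is not intact is a \emph{break}. The intervals between breaks are \emph{segments}, and each segment is connected by blue edges.

In the free chain, the variables $(\sigma_e,\tau_e,\eta_e)$ are independent over edges. An edge is blue with probability
\[
 \Bigl(\frac{1+t_e}2\Bigr)^2(1-r_e^2)=t_e ,
\]
so it is intact with probability $t_e^2$. The overlap changes sign across it with probability $(1-t_e^2)/2$, which is half the probability of a break. Averaging over the couplings thus gives the following \emph{reference chain}: edges are breaks independently with probability $2a$, and the segments receive independent fair overlap signs.

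\subsection{Transverse blue bonds}

Put $p_0=\frac12\E(1-e^{-4\beta|J_\perp|})$ and $p_\perp=p_0/(1+p_0)$. By concavity, $p_\perp\ge c'\beta$ for $\beta\le1$, where $c'>0$ depends only on the law of $J_\perp$.

\begin{lemma}\label{lem:marks}
On an enlarged probability space there are i.i.d.\ Bernoulli$(p_\perp)$ \emph{marks} $\xi_e$ on the transverse edges, with two properties. They are independent of the spins, axial couplings and axial bonds. Moreover, $e=\{x,y\}$ is blue whenever $\xi_e=1$ and $q_x=q_y$.
\end{lemma}

\begin{proof}
Suppose that $q_x=q_y$, and condition on all variables except $(J_e,\eta_e)$. By symmetry we may assume $\sigma_e=\tau_e=1$. Take $S=\{e\}$ in the notation above. The density of $K_e$ relative to its prior is proportional to $e^{2K_e}/\mu^0(w)^2$, and $e^{-|K_e|}\le\mu^0(w)\le e^{|K_e|}$.

The total weight of the non-blue outcome is
\[
 \E_S\bigl[e^{-2|K_e|}/\mu^0(w)^2\bigr]\le1 .
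\]
The weight of the blue outcome is at least $\E_S[(1-e^{-4K_e})\mathbf 1_{K_e>0}]=p_0$. So $e$ is blue with conditional probability at least $p_\perp$. Given the spins and the axial variables, the marks can now be constructed one edge at a time by monotone coupling.
\end{proof}

\section{Existence of infinite blue clusters}\label{sec:exist}

Fix a sign $s\in\{\pm1\}$. We use one numerical result from the literature: the critical probability of site percolation on $\Z^2$ is at most $0.679492$~\cite{Wierman}.

\subsection{Testing one chain}

For an integer interval $I$, put $|I|=\max I-\min I$. Set
\[
 N=\lfloor20/a\rfloor,\qquad \cI=\{I:10^{-4}\le a|I|\le20\}.
\]

\begin{definition}[Report]\label{def:report}
Take $I\in\cI$, a chain with its overlaps and breaks, and marks $(\xi_z)_{z\in I}$. Suppose that $q_z=s$ for some $z\in I$, and let $z_*$ be the lowest such height. The \emph{candidate} $I'$ is the largest interval containing $z_*$ on which $q=s$ and in which every break has both endpoints in $I$.

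The \emph{report} is $I'$ if $I'\in\cI$ and every segment of $I'$ contains a height $z\in I$ with $\xi_z=1$. In all other cases, including when there is no candidate, the report is \emph{failure}.
\end{definition}

The candidate is a union of segments, each of which meets $I$. The report depends on the chain only in the window
\[
 W(I)=[\min I-N-1,\ \min I+2N+1].
\]
Let $Q(I,\cdot)$ be the law of the report for the reference chain with independent Bernoulli$(p_\perp)$ marks.

\begin{proposition}\label{prop:test}
There is an absolute constant $c_0>0$ with the following property. Suppose that $a\le c_0$, $a\le c_0p_\perp$ and $0.999\le\bar\chi\le1$. Put $Y(I)=1-\bar\chi\,Q(I,\cI)$. Then $Y([0,N])\le0.3$, and for every $I\in\cI$,
\begin{equation}\label{eq:cube}
 \sum_{I'\in\cI}\frac{Q(I,I')}{Q(I,\cI)}\,Y(I')^3\le(0.3)^3 .
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1: the continuum limit.}
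Consider a sequence along which $a\to0$, $p_\perp/a\to\infty$ and $a|I|\to\ell\in[10^{-4},20]$. Translate $\min I$ to $0$ and multiply heights by $a$. The breaks converge to a Poisson process of rate $2$, and the sign changes have rate $1$.

In the limit, the candidate has finitely many segments, and each meets $[0,\ell]$ in an interval of positive length. Since $p_\perp/a\to\infty$, the probability that the condition on the marks fails tends to zero.

Put $x=e^{-\ell}$. In the limit a candidate exists with probability $1-x/2$. Let $\ell'$ be its length. Going up from $z_*$, the candidate stops at rate $1$ inside $[0,\ell]$ and at rate $2$ beyond it. If $z_*=\ell-h$, its upward length $U$ therefore satisfies
\[
 g(h):=\E e^{-3U}=\int_0^he^{-4y}\,dy+\tfrac25e^{-4h}=\tfrac14+\tfrac3{20}e^{-4h}.
\]

With probability $\frac12$ we have $z_*=0$. The candidate then also has an independent downward length, which is exponential of rate $2$. Otherwise $z_*$ has density $\frac12e^{-y}$ on $(0,\ell)$, and the downward length is zero. Consequently
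\begin{align*}
 \E\bigl[e^{-3\ell'};\ \text{a candidate exists}\bigr]
 &=\tfrac12\cdot\tfrac25\,g(\ell)+\tfrac12\int_0^\ell e^{-y}g(\ell-y)\,dy\\
 &=\tfrac12\Bigl(\frac7{20}-\frac x5+\frac{x^4}{100}\Bigr)
 \le\frac7{40}\Bigl(1-\frac x2\Bigr).
\end{align*}
The last inequality is equivalent to $x^4/100\le x/40$. Also, given that a candidate exists,
\[
 \mathbb P\bigl(\ell'\notin(10^{-4},20)\bigr)\le2\cdot10^{-4}+2e^{-10}<10^{-3}.
\]

\medskip\noindent
\textbf{Step 2: uniform bounds.}
If $c_0$ is small enough, then for all $I\in\cI$,
\begin{align}
 Q(I,\cI)&\ge0.998\,\bigl(1-\tfrac12e^{-a|I|}\bigr),\label{eq:Q1}\\
 \sum_{I'\in\cI}Q(I,I')e^{-3a|I'|}&\le0.176\,\bigl(1-\tfrac12e^{-a|I|}\bigr).\label{eq:Q2}
\end{align}
Otherwise, compactness of $[10^{-4},20]$ would give a sequence contradicting Step 1.

By~\eqref{eq:Q1}, $Y(I)\le\frac12e^{-a|I|}+0.003$. This gives the bound on $Y([0,N])$, and it also gives $Y(I)^3\le\frac18e^{-3a|I|}+0.003$. The left side of~\eqref{eq:cube} is therefore at most
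\[
 \frac{0.176}{8\cdot0.998}+0.003<0.026<(0.3)^3. \qedhere
\]
\end{proof}

\subsection{The exploration}

Assume now that $a/c\le\beta\le c\sqrt a$. This implies $\beta\le c^3$ and $a\le c^4$. Apply~\eqref{eq:chi} to a window $W(I)$ with buffers of $N$ edges. Then $|S|=2(d-1)(5N+1)$, so $\kappa|S|\le C\beta^2/a\le Cc^2$, with $C$ depending only on $d$ and the law of $J_\perp$. By~\eqref{eq:tmean},
\[
 \bar\chi:=\E\chi\ge e^{-3\kappa|S|}\bigl(1-6(1-a)^N\bigr)\ge e^{-3Cc^2}(1-6e^{-19}).
\]
The value of $\bar\chi$ does not depend on $I$. For small $c$, all hypotheses of Proposition~\ref{prop:test} hold.

Let $D_n=[-n,n]^2\cap\Z^2$. Identify its sites with the chains indexed by $D_n\times\{0\}^{d-3}$. List them in an outward spiral, so that each $D_m$ is an initial portion of the list and each site other than the origin has an earlier neighbor.

A tested site will be \emph{open} if its report is an interval, denoted $I_v$, and closed otherwise. An open site is \emph{active} until it has been processed. Begin by declaring the origin tested and closed. Then repeat the following step until all sites are tested.
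\begin{itemize}
\item If there is an active site, process the first one, say $u$. This means testing each untested neighbor $v$ in turn against $I_u$, using the marks on the edges between the chains $u$ and $v$.
\item If there is no active site, test the first untested site as a \emph{root}. Use the interval $[0,N]$ and fresh independent marks.
\end{itemize}
Each processed site has at most three untested neighbors. For fixed $n$, all windows and buffers lie in a deterministic finite box. We take the torus large enough to contain this box.

It remains to specify a test of $v$ against $I$. Its data $X$ are the spins, axial bonds and breaks in the window $W(I)$ of $v$, together with the marks used. Let $\nu$ be the conditional law of $X$ given all axial couplings and all earlier reports. Let $\nu_0$ be the law of $X$ for the free chain with independent marks.

Earlier reports depend only on the axial couplings, other chains, other marks and auxiliary independent randomness. Proposition~\ref{prop:window} and Lemma~\ref{lem:marks} therefore give $\nu\ge\chi\nu_0$. Using a fresh coin, \emph{accept} the data with probability $\chi\nu_0(X)/\nu(X)$. If they are accepted, return the report of Definition~\ref{def:report}. Otherwise return failure.

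\begin{lemma}\label{lem:product}
Given only the earlier reports, a test against $I$ returns $I'\in\cI$ with probability $\bar\chi Q(I,I')$, and fails with probability $Y(I)$.
\end{lemma}

\begin{proof}
Given the axial couplings and the earlier reports, accepted data have the sub-probability law $\chi\nu_0$. This law involves only the couplings of the tested chain. A prescribed sequence of reports determines which chains are tested, and these chains are distinct. Its probability given the axial couplings is thus a product of independent factors, one for each chain.

Within one factor, $\chi$ depends on the buffers and $\nu_0$ depends on the window. They average separately, giving $\bar\chi$ and the reference chain.
\end{proof}

\begin{lemma}\label{lem:dom}
The open sites stochastically dominate Bernoulli$(0.7)$ site percolation on $D_n\setminus\{0\}$.
\end{lemma}

\begin{proof}
Let $\mathscr H_k$ record, after $k$ steps, the states of the tested sites and the intervals of the processed sites. It does not record the intervals of active sites. The sites to be tested next are determined by $\mathscr H_k$. We claim that their states conditionally dominate independent Bernoulli$(0.7)$ variables.

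For a root this follows from $Y([0,N])\le0.3$. Suppose instead that $u$ is processed, and let $I$ be the interval against which $u$ was tested. In the product law of Lemma~\ref{lem:product}, the interval $I_u$ has so far appeared in only one factor. Its law given $\mathscr H_k$ is therefore $Q(I,\cdot)/Q(I,\cI)$.

Given $I_u$, the untested neighbors fail independently with probability $Y=Y(I_u)$. By~\eqref{eq:cube}, $\E[Y^3\mid\mathscr H_k]\le(0.3)^3$. Add fictitious neighbors if necessary, so that there are three. Given $I_u$, the probabilities of at least one, two and three failures are
\[
 1-(1-w^{1/3})^3,\qquad 3w^{2/3}-2w,\qquad w,\qquad\text{where } w=Y^3 .
\]
All three functions are increasing and concave on $[0,1]$. By Jensen's inequality, the number of failures is dominated by a Binomial$(3,0.3)$ variable. The three states are exchangeable, so the claim follows. (Liggett and Steif~\cite{LS} give a general criterion of this kind.)

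Now let $F$ be an increasing function of the site states. Fix the states tested in the first $k$ steps, and average $F$ over independent Bernoulli$(0.7)$ states at the other sites. By the claim, these averages form an $\mathscr H_k$-submartingale. Comparing its initial and final expectations proves the lemma.
\end{proof}

\begin{proposition}\label{prop:exist}
If $c$ is small and $a/c\le\beta\le c\sqrt a$, then under every admissible measure there is almost surely an infinite blue cluster of each overlap sign.
\end{proposition}

\begin{proof}
Suppose that $v$ is declared open while $u$ is processed. Both $\{u\}\times I_u$ and $\{v\}\times I_v$ have overlap $s$. By Lemma~\ref{lem:marks}, every segment of $\{v\}\times I_v$ has a blue edge to $\{u\}\times I_u$. By induction, every vertex in a reported interval is joined by blue edges to some vertex in the interval of its root. A root's interval lies in $[-N,2N]$.

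A new root is chosen only after all neighbors of earlier open sites have been tested. Each open cluster in $D_n$ therefore descends from a single root. If the cluster meets $D_m$, the order of the list forces its root to lie in $D_m$.

Let $\theta_m$ be the probability that Bernoulli$(0.7)$ site percolation on $\Z^2\setminus\{0\}$ connects $D_m$ to infinity. Since $0.7>0.679492$, we have $\theta_m\to1$. Take $n>m$. By Lemma~\ref{lem:dom}, with $\bP_L$-probability at least $\theta_m$ there is a blue path of overlap $s$ from $D_m\times[-N,2N]$ to a chain on the boundary of $D_n$.

This path lies in a box that does not depend on $L$, so the bound passes to every admissible limit. Let $n\to\infty$ and then $m\to\infty$.
\end{proof}

\section{High-temperature analysis}\label{sec:high}

Put $M=\lceil H/a\rceil$, where $H\ge1$ will be large. Divide all chains, at the same heights, into \emph{cells} of between $M$ and $2M$ vertices. Each cell is adjacent to $2d$ others.

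Given a subgraph of the lattice, call a cell \emph{sealed} if the subgraph contains none of its transverse edges and misses at least one axial edge inside it. A self-avoiding path in the subgraph can visit a sealed cell only if that cell contains an endpoint of the path.

We use the following Peierls bound twice. Let $\varepsilon_d=(2de)^{-(2d+1)}$. Suppose that, for every $k$, any $k$ pairwise nonadjacent cells are all unsealed with probability at most $\varepsilon_d^k$. Then
\begin{equation}\label{eq:peierls}
 \mathbb P(\text{a path of $n$ distinct unsealed cells starts next to a given cell})\le e^{-n}.
\end{equation}
Indeed, there are at most $(2d)^n$ such paths, and each contains at least $n/(2d+1)$ pairwise nonadjacent cells.

\subsection{Absence of blue percolation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Consider the blue subgraph. For a cell, let $\Sigma$ be the sum of $|K_e|$ over its transverse edges, and let $T$ be the product of $t_e$ over the axial edges inside it. Condition on $J$ and on all spins outside the cell. Some transverse edge of the cell is blue with probability at most $4\Sigma$.

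Condition also on both replicas at the two end vertices of the cell. If the transverse couplings were zero, all its axial edges would be blue with probability either $0$ or $T/((1+T)/2)^2\le4T$. Restoring these couplings changes probabilities by a factor of at most $e^{4\Sigma}$. The cell is therefore unsealed with conditional probability at most
\[
 \min\{1,\ 4\Sigma+4Te^{4\Sigma}\}\le4\Sigma+11T.
\]

Pairwise nonadjacent cells are conditionally independent given $J$ and the spins outside them. Their bounds involve disjoint sets of couplings. Moreover,
\[
 \E(4\Sigma+11T)\le16dM\beta\,\E|J_\perp|+11(1-a)^{M-1}.
\]
Choose $H$ large and then $c$ small. For $\beta\le ca$, the right side is at most $\varepsilon_d$. Then~\eqref{eq:peierls} excludes an infinite blue path.
\end{proof}

\subsection{Decay of correlations}

\begin{proposition}\label{prop:decay}
If $c$ is small and $\beta\le c\sqrt a$, there is $C<\infty$ with the following property. On every torus one can couple $(J,\sigma)$ with a random subgraph $\Gamma$ such that:
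\begin{enumerate}
\item[(i)] given $J$ and $\Gamma$, the law of $\sigma$ is invariant under reversing any union of components of $\Gamma$;
\item[(ii)] two vertices $x,y$ lie in the same component with probability at most $Ce^{-\operatorname{dist}(x,y)/C}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Tori of side less than $3M$ can be handled by taking $\Gamma$ to be the whole graph and enlarging $C$. For the others we use a two-stage Edwards--Sokal construction~\cite{ES}.

\medskip\noindent
\textbf{Step 1: the subgraph.}
Give the axial edges independent uniform variables $U_e$. Call an axial edge \emph{cut} if $U_e\le r_e$ or if $\sigma$ does not satisfy it. Normalize its Boltzmann weight to be $1$ when satisfied and $r_e$ otherwise. A cut edge then has joint weight $r_e$, whatever the spins.

In each cell that contains a cut edge, select the lowest one. The selected edges divide the chains into \emph{blocks}. The transverse edges between two adjacent cells split into at most three \emph{bundles}, each of which joins a single pair of blocks.

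For a bundle $b$, put $h_b=\sum_{e\in b}K_e\sigma_e$. Open the bundles independently with probabilities $1-e^{-2\max(h_b,0)}\le2|h_b|$. An unopened bundle has joint weight $e^{-|h_b|}$.

Let $\Gamma$ consist of the unselected axial edges and the edges of open bundles. Reversing $\sigma$ on a union of its components changes $\sigma_e$ only on selected edges and on whole unopened bundles. The joint weight is unchanged, which proves (i).

\medskip\noindent
\textbf{Step 2: open bundles are rare.}
Condition on $\sigma$, the axial couplings and the variables $U_e$. These determine the bundles. Take distinct bundles $b_1,\dots,b_k$ with union $S$, and condition also on $J_{S^c}$. The density of $J_S$ relative to its prior is $R(\sigma)/\E_SR(\sigma)$. By~\eqref{eq:one}, independence and the Cauchy--Schwarz inequality, all $k$ bundles are open with probability at most
\[
 \prod_{i=1}^k e^{\kappa|b_i|}\,\E_S\Bigl[2|h_{b_i}|\exp\sum_{e\in b_i}K_e(\sigma_e-m_e)\Bigr]
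 \le\Bigl(2\beta\sqrt{2M\,\E J_\perp^2}\;e^{3\kappa M}\Bigr)^k .
\]

\medskip\noindent
\textbf{Step 3: sealed cells.}
An unsealed cell either has no axial edge with $U_e\le r_e$, or has an open bundle. Since $\sech^2K_e\le4r_e$, we have $\E r_e\ge a/2$. The first alternative thus has probability at most $(1-a/2)^{M-1}$, independently over cells. It is determined by the conditioning in Step 2.

Each cell has at most $6d$ bundles, and nonadjacent cells share none. Hence $k$ pairwise nonadjacent cells are all unsealed with probability at most
\[
 \Bigl((1-a/2)^{M-1}+12d\,\beta\sqrt{2M\,\E J_\perp^2}\;e^{3\kappa M}\Bigr)^k .
\]
We have $\beta^2M\le2Hc^2$. Choosing $H$ large and then $c$ small makes this at most $\varepsilon_d^k$. Now~\eqref{eq:peierls} gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
By (i), $|\mu_J(\sigma_x\sigma_y)|$ is at most the probability, given $J$, that $x$ and $y$ lie in the same component of $\Gamma$. Average over $J$ and use (ii).
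\end{proof}

Let $\rho_s$ be the spatial density of the vertices that have overlap $s$ and lie in infinite blue clusters. It exists almost surely by the ergodic theorem.

\begin{corollary}\label{cor:equal}
Under the assumptions of Proposition~\ref{prop:decay}, $\rho_+=\rho_-$ almost surely in every admissible measure.
\end{corollary}

\begin{proof}
Let $\Lambda_m=[-m,m]^d\cap\Z^d$. Define $f_m(x)$ to be $q_x$ if $x$ has a blue path to the boundary of $x+\Lambda_m$, and $0$ otherwise. For fixed $J$ and $\tau$, its average over the bonds is an odd function of the restriction of $\sigma$ to $x+\Lambda_m$.

Suppose that $x+\Lambda_m$ and $y+\Lambda_m$ are disjoint, so that their bonds are conditionally independent. If no component of $\Gamma$ meets both boxes, reverse $\sigma$ on the components meeting the first. This changes the sign of one averaged function and preserves the other. By Proposition~\ref{prop:decay}, $\E[f_m(x)f_m(y)]$ tends to zero as $\operatorname{dist}(x,y)\to\infty$, uniformly in $L$.

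These observables are local, so the same holds in the limit. The spatial averages of $f_m$ therefore tend to zero in $L^2$. As $m\to\infty$, $f_m(0)$ converges in $L^1$ to $q_0$ times the indicator that the blue cluster of $0$ is infinite. By stationarity, the spatial average of this limit also vanishes. That average is $\rho_+-\rho_-$.
\end{proof}

\section{A Burton--Keane argument at fixed couplings}\label{sec:bk}

We now consider an arbitrary stationary CMR law. The argument follows the scheme of Burton and Keane~\cite{BK}. As in~\cite{Pei1}, we use the fact that every component of a translation-invariant random subgraph of $\Z^d$ has at most two ends almost surely~\cite[Proposition~3.3]{HH}.

\subsection{Allowed fillings}

For a box $\Lambda$, let $E_\Lambda$ be the set of edges meeting it. Let $\mathscr F_\Lambda$ be generated by \emph{all} couplings, the spins outside $\Lambda$ and the bonds outside $E_\Lambda$. A \emph{filling} specifies the spins in $\Lambda$ and the bonds in $E_\Lambda$. It is \emph{allowed} if its blue edges are satisfied by both replicas and its red edges by exactly one.

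\begin{lemma}\label{lem:fill}
Almost surely, the following hold for every box $\Lambda$. No allowed filling creates a blue or grey cluster with three or more ends. All allowed fillings give the same number of infinite grey clusters, and the same number of infinite blue clusters of each sign.
\end{lemma}

\begin{proof}
Given $\mathscr F_\Lambda$, each of the finitely many allowed fillings has positive probability. So an event of probability one almost surely holds for all of them. This proves the first assertion.

A translation-invariant event can be approximated by cylinder events, and these can be translated away from $\Lambda$. Hence each of the cluster counts is almost surely equal to an $\mathscr F_\Lambda$-measurable variable. Apply the preceding observation to this equality.
\end{proof}

Suppose that $\Lambda$ meets $k$ distinct infinite clusters. Follow an infinite self-avoiding path from $\Lambda$ in each cluster, and let $\{x_i,y_i\}$ be the edge by which it last leaves $\Lambda$. The vertices $x_i\in\Lambda$ are distinct. The vertices $y_i$ lie in distinct infinite components of the configuration outside $E_\Lambda$. We call these edges \emph{exits}.

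\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Fix a configuration for which Lemma~\ref{lem:fill} holds and a frustrated plaquette exists. Let $\mathsf N_s$ be its number of infinite blue clusters of overlap $s$.

\medskip\noindent
\textbf{Step 1: $\mathsf N_s\le4$.}
Otherwise, take a box $\Lambda$ meeting five such clusters. Choose $\sigma$ in $\Lambda$ to satisfy a spanning tree of $\Lambda$. Reversing $\sigma$ throughout $\Lambda$ if necessary, we can make it satisfy at least three of the five exits.

Set $\tau=s\sigma$ in $\Lambda$. Since $q_{y_i}=s$, the tree and those three exits are satisfied by both replicas. Make them blue, and close the rest of $E_\Lambda$. This allowed filling has a blue cluster with at least three ends, a contradiction.

\medskip\noindent
\textbf{Step 2: $\mathsf N_s\le1$.}
Suppose that $2\le\mathsf N_s\le4$. Take a box $\Lambda=\Lambda_m$ that meets two of the clusters and contains a frustrated plaquette. The box is $2$-connected. By Menger's theorem it contains two disjoint paths from $\{x_1,x_2\}$ to the plaquette, each meeting the plaquette only at its last vertex.

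Adding the exits and either arc of the plaquette gives two self-avoiding paths from $y_1$ to $y_2$. Their products of coupling signs are opposite. One of these products equals $\sigma_{y_1}\sigma_{y_2}$, so we can choose $\sigma$ in $\Lambda$ to satisfy that entire path. Set $\tau=s\sigma$ in $\Lambda$.

With these spins, consider two allowed fillings. The first closes all of $E_\Lambda$. The second makes the chosen path blue and closes the rest. Both have $\mathsf N_s$ infinite blue clusters of overlap $s$, by Lemma~\ref{lem:fill}. But the second joins two distinct infinite clusters of the first. Since $\mathsf N_s$ is finite, this is impossible.

\medskip\noindent
\textbf{Step 3: grey clusters.}
Take a box with exits for $k$ infinite grey clusters. Choose $\sigma$ to satisfy a spanning tree of the box. Choose each $\tau_{x_i}$ so that $\tau$ satisfies the exit $\{x_i,y_i\}$. The tree and the exits can now all be made grey.

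If there are at least three infinite grey clusters, taking $k=3$ creates three ends. If there are exactly two, take $k=2$ and compare with the all-closed filling, as in Step 2. Both cases contradict Lemma~\ref{lem:fill}.

Two infinite blue clusters must therefore have opposite overlaps and lie in the same grey cluster. Along a grey path, the overlap changes sign exactly at the red edges. This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Proposition~\ref{prop:exist} gives at least one infinite blue cluster of each sign, and Theorem~\ref{thm:bound} gives at most one. Their densities are equal by Corollary~\ref{cor:equal}. By the ergodic theorem, a stationary random subset of $\Z^d$ is almost surely empty on the event that its density is zero. The common density is therefore positive.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
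In the Gaussian case, $a$ is bounded above and below by absolute multiples of $(1+\beta\lambda)^{-1}$. Thus $\beta/a$ is comparable to $\beta+\beta^2\lambda$, and $\beta^2/a$ is comparable to $\beta^2+\beta^3\lambda$.

In the $\pm J$ case, $\frac12\lambda^{-2\gamma}\le a\le2\lambda^{-2\gamma}$. Thus $\beta/a$ is comparable to $\gamma\lambda^{2\gamma-1}\log\lambda$, and $\beta^2/a$ is comparable to $\gamma^2\lambda^{2\gamma-2}\log^2\lambda$. In both cases the assertions follow from Theorem~\ref{thm:main}.
\end{proof}

\section{Discussion}

Theorem~\ref{thm:main} shows that the bound of two infinite blue clusters is attained on the cubic lattice, by a nearest-neighbor spin glass with independent symmetric couplings. It also locates the onset of blue percolation in these models. The onset is of order $\lambda^{-1/2}$ for Gaussian couplings, and is asymptotic to $(\log\lambda)/(2\lambda)$ for $\pm J$ couplings. In both cases the spin-glass susceptibility stays bounded beyond the onset. So blue percolation does not by itself imply spin-glass order, even in three dimensions.

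Our existence proof needs strong anisotropy, which supplies the range $a\ll\beta\ll\sqrt a$. For identically distributed symmetric couplings, the lowest dimension reached remains the $d=7$ of~\cite{Pei2}. Theorem~\ref{thm:bound}, by contrast, applies to that model in every dimension and strengthens the known upper bound there.

The assumption $d\ge3$ is used only to provide a two-dimensional array of chains. We do not decide whether two infinite blue clusters can coexist in the plane, where simulations suggest no blue percolation at positive temperature~\cite{MW}. Nor do we reach the second stage of the Machta--Newman--Stein picture. By Corollary~\ref{cor:equal}, unequal densities in the uniaxial models can occur only when $\beta>c\sqrt a$, where the chains can no longer be treated as weakly coupled.

\end{document}
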